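\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{problem}{Problem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notations}{Notations}
\newtheorem*{remark}{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\Q}{\mathbb Q}

\title{Ladders on Fano varieties without subadjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ambro's theorem on good divisors on weak log
Fano varieties of coindex less than $4$. Kawamata--Viehweg vanishing
takes the place of subadjunction and semipositivity.
\end{abstract}

\maketitle

\section{Introduction}

The inductive study of Fano varieties leads to the following

\begin{problem}
Let $(X,B_X)$ be a weak log Fano variety and $H$ a nef and big Cartier
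divisor numerically proportional to $-(K_X+B_X)$. Does $|H|$ have a
member whose singularities are as mild as those of $(X,B_X)$?
\end{problem}

If the answer is positive at each step, the successive members form a
\emph{ladder}. For Kawamata log terminal (klt) singularities and coindex
less than $4$, the problem was solved by Ambro. We give a simpler proof
of his result.

\begin{mainthm}[\cite{Am1}]
Let $(X,B_X)$ be a projective klt pair of dimension $n\geq 1$, and let
$H$ be a nef and big Cartier divisor with
\[
-(K_X+B_X)\equiv (n-r+1)H,\qquad n-r+1>0,\qquad r<4 .
\]
Then $\dim|H|\geq n-1$, the system $|H|$ has no fixed component, and
$(X,B_X+S)$ is plt for general $S\in|H|$.

Consequently $(S,B_S=B_X|_S)$ is klt and $-(K_S+B_S)\equiv(n-r)H|_S$.
This pair is weak log Fano, with $H|_S$ of coindex $r$, when $n>r$; it
is log Calabi--Yau when $n=r$; and it is of weak log general type when
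$n<r<n+1$.
\end{mainthm}

The theorem unifies results of Shokurov, Reid, Alexeev, Prokhorov and
Mella (see \cite{Am1} for references). The shortest proof known to us is
Kawamata's \cite[Theorem 5.1]{Ka3}. Like Ambro's, it supposes that the
base locus contains a minimal log canonical center $W$, finds a section
of $H$ on $W$, and lifts it to $X$. To find the section, both proofs make
$W$ into a klt pair by the subadjunction theorem \cite{Ka2}, which rests
on the positivity of Hodge bundles. Irrational ruled surfaces $W$ need a
further argument. This is a case analysis in \cite[Section 4]{Am1}, and
a logarithmic semipositivity theorem in \cite[Sections 1 and 3]{Ka3}.

We keep the plan of restricting and lifting, but we never put a boundary
on $W$. The cohomology of $W$ can be read off from a smooth divisor lying
over it. After that, the only consequence of subadjunction still needed
is an upper bound for the number $K_W\cdot H^{\dim W-1}$. Our main
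observation is that this bound follows from the fact that
$H^1(C,K_C)\neq 0$ on a curve section $C$ of $W$ (Lemma
\ref{degree}). Ruled surfaces are settled by one exact sequence on the
base curve (Lemma \ref{bundle}). So subadjunction, semipositivity and the
theory of minimal centers all drop out. Nothing is quoted in their place:
the textbook results recalled in 2.1 and 2.2 are used in the earlier
proofs as well.

Several of our steps have earlier sources. Describing $W$ through a
variety lying over it is the idea behind Ambro's quasi-log varieties
\cite{Am2}, and our Fano models are an elementary variant. Lemma
\ref{adj} is the argument of \cite[Theorem 1.6]{Ka1} (cf.\
\cite[Theorem 4.4]{Am2}), and Lemma \ref{van}.ii) is the splitting trick
known from rational singularities \cite{Kov}. The use of the Hilbert
polynomial in Proposition \ref{count} follows \cite[Lemma 2]{Am1}, which
builds on Alexeev and Prokhorov; we redo the computation as a single
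finite difference. The principle that vanishing theorems imply positivity
of direct images goes back to Koll\'ar \cite{Ko}. Finally, Xie \cite{Xi}
reproved nonvanishing on irregular surfaces using numerically trivial
twists and the Fourier--Mukai transform. Section 4 uses such twists too,
with Lemma \ref{bundle} in place of the transform.

\section{Background}

We work in characteristic $0$ and, after a field extension, over an
algebraically closed field. Varieties are integral and projective. We
write $H^i(X,D)$ for $H^i(X,\cO_X(D))$, and snc for simple normal
crossings. Resolution of singularities, Bertini's theorems and Kodaira's
lemma are used freely.

\subsection{Singularities}

A \emph{pair} $(X,B_X)$ consists of a normal variety and an effective
$\Q$-divisor such that $K_X+B_X$ is $\Q$-Cartier. On a log resolution
$f\colon Y\to X$ write $K_Y+B^Y=f^*(K_X+B_X)$. The pair is \emph{klt} if
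all coefficients of $B^Y$ are $<1$. It is \emph{plt} if they are
$\leq 1$, and the components of coefficient $1$ are disjoint and not
$f$-exceptional \cite[Section 2.3]{KM}.

If $(X,B_X)$ is klt, $S$ is an effective Cartier divisor and $(X,B_X+S)$
is plt, then $S$ is normal, $K_S+B_X|_S=(K_X+B_X+S)|_S$, and
$(S,B_X|_S)$ is klt \cite[5.50, 5.51]{KM}. We need this only to deduce
the second paragraph of the Main Theorem from the first.

A klt pair is called \emph{weak log Fano}, \emph{log Calabi--Yau}, or of
\emph{weak log general type} if, respectively, $-(K_X+B_X)$ is nef and
big, $K_X+B_X\equiv0$, or $K_X+B_X$ is nef and big. If
$-(K_X+B_X)\equiv tH$, the \emph{coindex} of $H$ is $\dim X+1-t$.

\subsection{Standard theorems}\leavevmode

\smallskip
\textbf{(KV)} \emph{Kawamata--Viehweg vanishing} \cite[1-2-3]{KMM}. Let
$V$ be a smooth variety, $\Delta$ a $\Q$-divisor with snc support, and
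$N$ an integral divisor such that $N-(K_V+\Delta)$ is nef and big. Then
for $i>0$ and any morphism of varieties $g\colon V\to Z$,
\[
H^i(V,N+\lceil-\Delta\rceil)=0,\qquad
R^ig_*\cO_V(N+\lceil-\Delta\rceil)=0 .
\]
By duality, $H^i(V,-L)=0$ for $i<\dim V$ if $L$ is a nef and big divisor.

\smallskip
\textbf{(BPF)} \emph{Base point freeness} \cite[3.3]{KM}. If $H$ is a nef
and big Cartier divisor on a weak log Fano pair $(X,B_X)$, then $|mH|$ is
free for all $m\gg0$. Hence $H\sim\mu^*H_Z$, where $\mu\colon X\to Z$ is
a birational morphism, $Z$ is normal, and $H_Z$ is ample and Cartier.

\smallskip
\textbf{(RR)} \emph{Riemann--Roch.} For a Cartier divisor $H$ on a normal
variety $Z$ of dimension $k\geq1$,
\[
\chi(Z,tH)=H^k\,\frac{t^k}{k!}
-\frac{K_Z\cdot H^{k-1}}{2}\,\frac{t^{k-1}}{(k-1)!}
+(\text{lower powers of }t).
\]
This follows from the formula on a resolution, since the higher direct
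images of the structure sheaf are supported in codimension at least $2$.

\smallskip
\textbf{(C)} \emph{Castelnuovo's theorem} \cite[X.4]{Be}. A smooth
surface $V$ with $\chi(\cO_V)<0$ is birationally ruled. It therefore has
a morphism onto a smooth curve of genus $1-\chi(\cO_V)$, with general
fiber $\mathbb P^1$.

\subsection{Fano models}

\begin{definition}
Let $H$ be an ample Cartier divisor on a variety $Z$, and let
$s\in\mathbb Z$. Let $g\colon V\to Z$ be a surjective morphism from a
smooth variety, and $\Gamma$ a $\Q$-divisor on $V$ with snc support and
coefficients $<1$, possibly negative. Put $L=g^*H$ and
$A=\lceil-\Gamma\rceil\geq0$. We call $(V,\Gamma)$ a \emph{Fano model of
level $s$} for $(Z,H)$ if
\begin{itemize}
\item[(M1)] $-(K_V+\Gamma)-sL$ is ample, and
\item[(M2)] the natural inclusion $\cO_Z\subseteq g_*\cO_V(A)$ is an
equality.
\end{itemize}
\end{definition}

The level may be negative, and $g$ need not be birational. Since
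$\cO_Z\subseteq g_*\cO_V\subseteq g_*\cO_V(A)$, condition (M2) gives
$g_*\cO_V=\cO_Z$. In particular, $Z$ is normal.

\begin{lemma}\label{van}
Let $(V,\Gamma)$ be a Fano model of level $s$ for $(Z,H)$, and let $D$ be
a Cartier divisor on $Z$.
\begin{itemize}
\item[i)] If $D+sH$ is nef, then $H^i(Z,D)=0$ for $i>0$.
\item[ii)] The map $H^i(Z,D)\to H^i(V,g^*D)$ is injective for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
By (KV) with $N=-sL$ and the projection formula, $R^ig_*\cO_V(A)=0$ for
$i>0$. Together with (M2), this shows that the composite
\[
H^i(Z,D)\to H^i(V,g^*D)\to H^i(V,g^*D+A)
\]
is an isomorphism. This proves ii), and i) follows from (KV) with
$N=g^*D$.
\end{proof}

\subsection{Adjunction}

Fano models pass to subvarieties by the ordinary adjunction formula for a
smooth divisor in a smooth variety.

\begin{lemma}\label{adj}
Let $(V,\Gamma)$ be a Fano model for $(Z,H)$. Let $\Gamma'\geq\Gamma$ be
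a $\Q$-divisor with snc support, in which one component $E$ has
coefficient $1$ and all others have coefficient $<1$. Assume that
$-(K_V+\Gamma')-s'L$ is ample for an integer $s'$. Put $W=g(E)$ and
$\Gamma_E=(\Gamma'-E)|_E$. Then
\begin{itemize}
\item[i)] $(E,\Gamma_E)$ is a Fano model of level $s'$ for $(W,H|_W)$;
\item[ii)] if $s'\geq-1$, the map $H^0(Z,H)\to H^0(W,H|_W)$ is surjective.
\end{itemize}
\end{lemma}

\begin{proof}
Condition (M1) holds because $K_E+\Gamma_E=(K_V+\Gamma')|_E$. Let
$A'=\lceil-\Gamma'\rceil+E$. Then $A'|_E=\lceil-\Gamma_E\rceil$. Moreover
$0\leq A'\leq A$, so $g_*\cO_V(A')=\cO_Z$. Consider the exact sequence
\[
0\to\cO_V(\lceil-\Gamma'\rceil)\to\cO_V(A')\to\cO_E(A'|_E)\to0 .
\]
By (KV) with $N=-s'L$ and the projection formula, $R^1g_*$ of the first
term is zero. So $\cO_Z\to g_*\cO_E(A'|_E)$ is surjective. This map
factors through $\cO_W$, which gives (M2).

If $s'\geq-1$, then $H^1(V,L+\lceil-\Gamma'\rceil)=0$ by (KV) with $N=L$.
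Hence $H^0(Z,H)=H^0(V,L+A')$ maps onto $H^0(E,(L+A')|_E)=H^0(W,H|_W)$.
\end{proof}

\section{Nonvanishing on Fano models}

Throughout this section, $g\colon(V,\Gamma)\to Z$ is a Fano model of
level $s$ for $(Z,H)$.

\begin{notations}
$k=\dim Z\geq1$ and $p(t)=\chi(Z,tH)$.
\end{notations}

The following inequality is our substitute for subadjunction.

\begin{lemma}\label{degree}
$(K_Z+sH)\cdot H^{k-1}<0$.
\end{lemma}

\begin{proof}
We use induction on $k$, for all $s$ at once. If $k=1$, then $Z$ is a
smooth curve and $H^1(Z,K_Z)\neq0$. By Lemma \ref{van}.i), $K_Z+sH$ is
not nef, so its degree is negative.

Let $k\geq2$, and let $W$ be a general member of a very ample system
$|mH|$. By Bertini's theorems, $E=g^*W$ is a smooth prime divisor, not a
component of $\Gamma$, and $\Gamma+E$ has snc support. Lemma \ref{adj}
with $\Gamma'=\Gamma+E$ gives a Fano model of level $s-m$ for $(W,H|_W)$.
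Since $W\cap\operatorname{Sing}Z$ has codimension at least $2$ in $W$, we
have $K_W=(K_Z+mH)|_W$. By induction,
\[
m\,(K_Z+sH)\cdot H^{k-1}
=\bigl(K_W+(s-m)H|_W\bigr)\cdot(H|_W)^{k-2}<0 . \qedhere
\]
\end{proof}

\begin{proposition}\label{count}
Assume that $s\geq\max(\dim V-3,-1)$.
\begin{itemize}
\item[i)] If $(k,s)\neq(2,-1)$, then $h^0(Z,H)\geq k$.
\item[ii)] If $k=2$, then $h^0(Z,H)>\chi(\cO_Z)$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{van}.i), $p(t)=h^0(Z,tH)$ for integers $t\geq-s$. Thus
$p(1)=h^0(Z,H)$. If $s\geq0$, then also $p(0)=1$ and $p(t)=0$ for
$-s\leq t\leq-1$.

Let $\nabla q(t)=q(t)-q(t-1)$. The operator $\nabla^{k-1}$ sends $t^k/k!$
to $t-\frac{k-1}2$, sends $t^{k-1}/(k-1)!$ to $1$, and kills lower powers
of $t$. So (RR) gives
\begin{equation}\tag{$*$}
\sum_{j=0}^{k-1}(-1)^j\binom{k-1}{j}p(1-j)=(\nabla^{k-1}p)(1)
=-\frac12\bigl(K_Z+(k-3)H\bigr)\cdot H^{k-1}>0 ,
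\end{equation}
where the inequality follows from Lemma \ref{degree} and $s\geq k-3$.

For $k=1$ this reads $p(1)>0$, and for $k=2$ it reads $p(1)>p(0)$. This
proves ii), and also i) for $k\leq2$.

Let $k\geq3$. Then $s\geq k-3\geq0$, so $(*)$ becomes
\[
p(1)>k-1+(-1)^kp(2-k),
\]
and it remains to see that $(-1)^kp(2-k)\geq0$. If $\dim V>k$, then
$s\geq k-2$, so $p(2-k)=0$. If $\dim V=k$, then $L$ is nef and big. By
Lemma \ref{van}.ii) and (KV), $H^i(Z,(2-k)H)=0$ for $i<k$, so
$(-1)^kp(2-k)=h^k(Z,(2-k)H)\geq0$.
\end{proof}

\section{Nonvanishing on surfaces}

Proposition \ref{count} produces a section except when $k=2$ and $s=-1$.
In that case its hypothesis forces $\dim V=2$.

\begin{proposition}\label{surface}
Let $g\colon(V,\Gamma)\to Z$ be a Fano model of level $-1$ for $(Z,H)$,
with $\dim V=\dim Z=2$. Then $H^0(Z,H)\neq0$.
\end{proposition}

\begin{lemma}\label{bundle}
Let $\cE$ be a nonzero vector bundle on a smooth curve $C$. If
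$H^0(C,\cE(x-y))=H^1(C,\cE(x-y))=0$ for all points $x,y\in C$, then $C$
has genus $0$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{surface}]
Suppose that $H^0(Z,H)=0$. Then $\chi(\cO_Z)<0$ by Proposition
\ref{count}.ii). Since $g_*\cO_V=\cO_Z$, the morphism $g$ is birational
and
\[
\chi(\cO_V)=\chi(\cO_Z)-\operatorname{length}R^1g_*\cO_V<0 .
\]
By (C), there is a morphism $\pi\colon V\to C$ onto a smooth curve of
genus at least $2$, with general fiber $\mathbb P^1$. The divisor $D=L+A$
has nonnegative degree on this fiber, because $L$ is nef and $A$ is
effective. So $\cE=\pi_*\cO_V(D)$ is a nonzero vector bundle.

Let $P$ be any divisor of degree $0$ on $C$. By (KV) with $N=L+\pi^*P$,
we have $H^i(V,D+\pi^*P)=0$ for $i>0$. The Euler characteristic depends
only on the numerical class, so
\[
h^0(V,D+\pi^*P)=\chi(V,D)=h^0(V,D)=h^0(Z,H)=0 .
\]
For $i=0,1$, the Leray spectral sequence embeds $H^i(C,\cE(P))$ in
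$H^i(V,D+\pi^*P)=0$. This contradicts Lemma \ref{bundle}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bundle}]
Fix $x$. The exact sequence
\[
0\to\cE(x-y)\to\cE(x)\to\cE(x)|_y\to0
\]
shows that $H^1(C,\cE(x))=0$, and that the evaluation map
$H^0(C,\cE(x))\to\cE(x)|_y$ is bijective for every $y$. So $\cE(x)$ is a
trivial bundle of positive rank, and $H^1(C,\cO_C)=0$.
\end{proof}

\section{Proof of the Main Theorem}

Let $(X,B_X)$ and $H$ be as in the Main Theorem, and take
$\mu\colon X\to Z$ and $H_Z$ from (BPF). Set
\[
s=\max(n-3,0),\qquad Q=-(K_X+B_X)-sH .
\]
The assumptions on $r$ say that $n-r+1>s$, so $Q$ is nef and big.

\begin{lemma}\label{start}
Let $\mathfrak a\subseteq\cO_X$ be a nonzero ideal sheaf. There are a log
resolution $f\colon Y\to X$ of $(X,B_X)$ with
$\mathfrak a\cdot\cO_Y=\cO_Y(-F)$, and a $\Q$-divisor $\Gamma\geq B^Y$,
such that
\begin{itemize}
\item[i)] one snc divisor $\Sigma$ contains the exceptional locus of $f$
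and the supports of $B^Y$, $\Gamma$ and $F$;
\item[ii)] $g=\mu\circ f\colon(Y,\Gamma)\to Z$ is a Fano model of level
$s$ for $(Z,H_Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Kodaira's lemma, $Q-G_0$ is ample for some effective $\Q$-Cartier
divisor $G_0$. Resolve $X$, $B_X$, $G_0$ and $\mathfrak a$ together by a
sequence of blow-ups $f\colon Y\to X$, and let $\Sigma$ be the resulting
snc divisor. There is an effective divisor $G_1$ supported on $\Sigma$
with $-G_1$ relatively ample. So $f^*Q-G$ is ample for
$G=f^*G_0+\eta G_1$ and small rational $\eta>0$.

Put $\Gamma=B^Y+\delta G$, with $\delta\in(0,1)$ rational and so small
that all coefficients of $\Gamma$ are $<1$. Then
\[
-(K_Y+\Gamma)-sf^*H=(1-\delta)f^*Q+\delta(f^*Q-G)
\]
is ample, which is (M1). Since $f_*\Gamma\geq B_X\geq0$, the effective
divisor $A=\lceil-\Gamma\rceil$ is $f$-exceptional. Hence
$g_*\cO_Y(A)=\mu_*\cO_X=\cO_Z$, which is (M2).
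\end{proof}

\begin{proof}[Proof of the Main Theorem]
\emph{Step 1: $\dim|H|\geq n-1$.} Lemma \ref{start} for
$\mathfrak a=\cO_X$ and Proposition \ref{count}.i) give
$h^0(X,H)=h^0(Z,H_Z)\geq n$.

In particular the base ideal of $|H|$ is nonzero, and we now apply Lemma
\ref{start} to it. With $L=g^*H_Z\sim f^*H$, we get $|L|=|M|+F$, where
$|M|$ is free.

\smallskip
\emph{Step 2: all coefficients of $\Gamma+F$ are $<1$.} Suppose not. Let
$c\in(0,1]$ be the least positive number for which some component $E$ of
$\Gamma+cF$ has coefficient $1$. Then $c$ is rational, and $E$ appears in
$F$ with some multiplicity $e\geq1$. For rational $\epsilon\in(0,c)$ put
\[
\Gamma'=\Gamma+(c-\epsilon)F+\epsilon eE\geq\Gamma .
\]
In $\Gamma'$, the coefficient of $E$ is $1$ and all others are $<1$. The
divisor
\[
-(K_Y+\Gamma')-(s-1)L\equiv
\bigl(-(K_Y+\Gamma)-sL\bigr)+(1-c)L+cM+\epsilon(F-eE)
\]
is ample for small $\epsilon$, because $L$ and $M$ are nef. By Lemma
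\ref{adj}.i), $E$ carries a Fano model for $W=g(E)$, polarized by
$H_Z|_W$, of level
\[
s-1=\max(\dim E-3,-1).
\]
It follows that $H^0(W,H_Z|_W)\neq0$. Indeed, this is clear if $W$ is a
point, it is Proposition \ref{surface} if $\dim W=2$ and $s-1=-1$, and it
is Proposition \ref{count}.i) otherwise.

By Lemma \ref{adj}.ii), a nonzero section on $W$ extends to $Z$. Its
pullback to $Y$ is a section of $L$ that does not vanish identically on
$E$. This is impossible, since $E$ is a component of the fixed part $F$.

\smallskip
\emph{Step 3: the general member.} As $B^Y\leq\Gamma$, all coefficients
of $B^Y+F$ are $<1$. The strict transform of a fixed component of $|H|$
would have coefficient at least $1$ in $B^Y+F$, so there is no fixed
component. For general $S\in|H|$ we have $f^*S=T+F$ with $T\in|M|$
general. By Bertini's theorem, $T$ is smooth, it has no component in
$\Sigma$, and $T+\Sigma$ is snc. The equality
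\[
f^*(K_X+B_X+S)=K_Y+T+(B^Y+F)
\]
now shows that $(X,B_X+S)$ is plt.

By 2.1, $S$ is normal, $(S,B_S)$ is klt, and
$-(K_S+B_S)\equiv(n-r)H|_S$. For $n=1$, $S$ is a reduced finite set. For
$n\geq2$ we have $H^1(X,-H)\subseteq H^1(Y,-L)=0$, so $S$ is connected,
hence irreducible. The divisor $H|_S$ is nef, and it is big because
$(H|_S)^{n-1}=H^n>0$. The three cases of the theorem correspond to the
sign of $n-r$, and for $n>r$ the coindex of $H|_S$ is $n-(n-r)=r$.
\end{proof}

\begin{remark}
The theorem applies again to $(S,B_S)$ as long as this pair is weak log
Fano of positive dimension, and so it produces a ladder. The restriction
$H^0(X,H)\to H^0(S,H|_S)$ is surjective at each step, because
$H^1(X,\cO_X)\subseteq H^1(Y,A)=0$ by (KV). Thus the ladder is regular in
the sense of \cite{Am1}.
\end{remark}

\begin{remark}
Proportionality was used only to compute the class of $K_S+B_S$. The
first paragraph of the Main Theorem therefore holds for every nef and big
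Cartier divisor $H$ on a klt pair such that $-(K_X+B_X)-\max(n-3,0)H$ is
nef and big.
\end{remark}

\end{document}
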